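\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\newtheorem*{informal}{Theorem A}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{E_\Phi^{\mathrm{sc}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LE}{\mathcal{LE}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\tX}{\widetilde{\mathfrak{X}}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\NAdj}{NAdj}
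\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}

\title[Finite presentability of parabolics]{Finite presentability of parabolics in elementary Chevalley--Demazure groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E(R)$ be a universal elementary Chevalley--Demazure group whose standard parabolic subgroups are finitely generated. Santos Rego proved that such a parabolic is finitely presented exactly when its extended Levi factors are, under a hypothesis on $R$ and with one possible exception in type $G_2$. We give a short proof which is the same for all root systems and needs neither the hypothesis nor the exception. We map a finitely presented group onto the parabolic and show that the kernel lies in a subgroup satisfying the maximal condition on torus-invariant subgroups.
\end{abstract}

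\maketitle

\section{Introduction}

Let $R$ be a commutative ring with $1$, let $\Phi$ be a reduced irreducible root system, and let $\E(R)$ be the elementary subgroup of the universal Chevalley--Demazure group of type $\Phi$ over $R$. Whether a standard parabolic subgroup of $\E(R)$ is finitely presented depends both on the ring and on the shape of the parabolic. For most parabolics, Santos Rego \cite{SR18} reduced this question to the same question for certain retracts, which he called extended Levi factors. He expected the reduction to be valid without exceptions. We give a short proof of his theorem that also confirms this expectation. In informal terms, we show the following.

\begin{informal}
If the standard parabolic subgroups of $\E(R)$ are finitely generated, then the finite presentability of each of them is decided by its extended Levi factors.
\end{informal}

The definitions and the exact statement are in Section~\ref{sec:results}. We first describe the method.

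\subsection{Generalities}
A parabolic $\cP$ is the semi-direct product of its unipotent radical and its Levi factor. The radical is built from root subgroups. Each is a copy of $(R,+)$, which is usually not finitely generated. Three infinite families of relations therefore have to be controlled: commutators between different root subgroups, commutators inside one root subgroup, and the additive relations of $R$. In \cite{SR18} all of them are derived from finitely many. This takes normal forms for the elements of $R$ and separate computations in types $A_2$, $B_2$ and $G_2$, and these computations cause the restrictions in the theorem.

It is not necessary to derive these relations. Suppose that a finitely presented group $\Gamma$ maps onto $\cP$ and contains a copy of the torus $\cH$. If the kernel lies in an $\cH$-invariant subgroup that satisfies the maximal condition on $\cH$-invariant subgroups, then the kernel is finitely generated as a normal subgroup, and $\cP$ is finitely presented. To produce such a subgroup we only need to know \emph{where} certain commutators of $\Gamma$ lie. Their values play no role.

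\subsection{A parabolic in \texorpdfstring{$\SL_3$}{SL3} -- an example}
The following sketch shows the mechanism. Write $\X_{ij}$ for the group of elementary matrices $e_{ij}(r)$. Let $\cL \leq \SL_3(R)$ be generated by $\cH$, $\X_{12}$ and $\X_{21}$, and let $\cP = (\X_{13} \times \X_{23}) \rtimes \cL$. Adjoin to $\cL$ finitely many new generators whose $\cH$-conjugates generate a lift $\tX_{13}$ of $\X_{13}$. Conjugating by a monomial matrix in $\cL$ gives a lift $\tX_{23}$ of $\X_{23}$.

Diagonal matrices scale two different entries almost independently. Hence finitely many relations make $\tX_{13}$ commute with $\X_{12}$ and with $\tX_{23}$. This argument does not make $\tX_{13}$ commute with itself. However, $e_{13}(r) = [e_{12}(1), e_{23}(r)]$, so finitely many further relations place $\tX_{13}$ inside $\gen{\X_{12}, \tX_{23}}$, which it centralizes. Now $\tX_{13}$ is abelian, hence a Noetherian $\Z\cH$-module, and so is its conjugate $\tX_{23}$. Whatever relations are still missing in $\tX_{13}\tX_{23}$ follow from finitely many of them.

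For a general root system the same reasoning works modulo the root subgroups of greater height, and that is enough.

\subsection{Main results} \label{sec:results}
Fix a base $\Delta$ of $\Phi$ and identify it with the vertex set of the Dynkin diagram. For $I \subseteq \Delta$, let $\Phi_I$ be the subsystem spanned by $I$, and let $\cP_I \leq \E(R)$ be the corresponding standard parabolic, with Levi factor $\cL_I$. Let $\Adj(I)$ be the set of roots in $\Delta \setminus I$ that have a neighbor in $I$, and put $\NAdj(I) = \Delta \setminus (I \cup \Adj(I))$.

\begin{dfn*}[{\cite[Definition 3.2]{SR18}}]
For $I \neq \varnothing$, the parabolic $\cP_I$ has one \emph{extended Levi factor},
\[
\LE_I = \gen{\cH,\ \X_\gamma : \gamma \in \Phi_I \cup \Phi^+_{\NAdj(I)}}.
\]
The \emph{extended Levi factors} of the Borel subgroup $\cP_\varnothing$ are the groups $\LE_\alpha = \X_\alpha \rtimes \cH$ with $\alpha \in \Delta$.
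\end{dfn*}

The introduction of \cite{SR18} uses a slightly different generating set for $\LE_I$. We check in Section~\ref{sec:variant} that the theorem holds for that version too.

\begin{thml}[restated] \label{A}
Suppose that the standard Borel subgroup of $\E(R)$ is finitely generated, and let $I \subseteq \Delta$. Then $\cP_I$ is finitely presented if and only if its extended Levi factors are finitely presented.
\end{thml}

Theorem A of \cite{SR18} reaches this conclusion when all standard parabolics are finitely generated and two further conditions hold. First, unless the Borel subgroup of $\SL_2(R)$ is finitely presented, $2$ must be invertible in types $B_n$, $C_n$, $F_4$, and $6$ must be invertible in type $G_2$. Second, $I$ must not consist of the long simple root of $G_2$. We need neither condition.

If $I \neq \varnothing$ and $\NAdj(I) = \varnothing$, then $\LE_I = \cL_I$. So \cite[Corollary B]{SR18} extends from the simply-laced types to all types.

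\begin{corl} \label{B}
Suppose that $\rk(\Phi) \geq 2$ and that the standard Borel subgroup of $\E(R)$ is finitely generated. Then a maximal standard parabolic is finitely presented if and only if its Levi factor is.
\end{corl}

\subsection{Motivation and earlier work}
The question comes from the theory of $S$-arithmetic groups. Abels \cite{Abels} determined the finitely presented ones over number fields. Over function fields, Bux \cite{Bux} showed that $S$-arithmetic Borel subgroups are finitely presented exactly when $|S| \geq 3$, and \cite{SR18} was aimed at the remaining parabolics. Related soluble groups over arbitrary rings are studied in \cite{SR22}. We know of no earlier proof of the reduction other than the one in \cite{SR18}.

We use no result of \cite{SR18}, but we keep several of its ideas. These are the retraction onto the extended Levi factor, the use of subtori that centralize one root subgroup and move another \cite[Lemma 4.4]{SR18}, and the recovery of commutativity in a root subgroup from commutators of other root subgroups \cite[Section 4.2]{SR18}. Disposing of leftover relations by a maximal condition goes back to Hall \cite{Hall}, and it is used in this way by Bieri and Strebel \cite{BS} for metabelian groups. Lemma~\ref{lem:redundant} is known: in the language of Ershov, Jaikin-Zapirain and Kassabov \cite[Sections 4 and 7]{EJK}, it says that the root subgroups form a strong grading. Our contribution is the observation that this lemma makes the height filtration abelian in degrees at least $2$ already in a finitely presented cover, so that Hall's argument replaces the computations.

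\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the standard facts we need. Section~\ref{sec:retracts} treats the easy implication of Theorem~\ref{A}, and Section~\ref{sec:proof} proves the converse. Section~\ref{sec:remarks} contains some complements.

\section{Preliminaries} \label{sec:prelim}

\subsection{Chevalley--Demazure groups}
We write $[a,b] = aba^{-1}b^{-1}$. For roots $\alpha, \beta$, let $(\beta,\alpha) = 2\gen{\beta,\alpha}/\gen{\alpha,\alpha}$ be the Cartan integer, and let $s_\alpha(\beta) = \beta - (\beta,\alpha)\alpha$. The group $\E(R)$ is generated by the root subgroups $\X_\gamma = \{x_\gamma(r) : r \in R\} \cong (R,+)$, $\gamma \in \Phi$. Its standard torus $\cH \cong (R^\times)^{\rk(\Phi)}$ is generated by the elements $h_\alpha(u)$ with $\alpha \in \Phi$ and $u \in R^\times$. The following facts hold over every commutative ring; see \cite[Chapter 3]{Steinberg} and \cite{VP}.

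\begin{enumerate}
\item[(C1)] Each root $\gamma$ defines a homomorphism $\gamma : \cH \to R^\times$ such that $\gamma(h_\alpha(u)) = u^{(\gamma,\alpha)}$ and $h x_\gamma(r) h^{-1} = x_\gamma(\gamma(h) r)$ for all $h \in \cH$.
\item[(C2)] For $\beta \neq \pm\alpha$ there are integers $C_{ij}$ such that
\[
[x_\alpha(r), x_\beta(s)] = \prod_{\substack{i,j \geq 1 \\ i\alpha + j\beta \in \Phi}} x_{i\alpha + j\beta}(C_{ij} r^i s^j),
\]
with the factors ordered by increasing $i+j$. If $p$ is the largest integer with $\beta - p\alpha \in \Phi$, then $C_{i1} = \pm\binom{p+i}{i}$ \cite[Section 4.3 and Theorem 5.2.2]{Carter}. In particular, $C_{i1} = \pm 1$ if $\beta - \alpha \notin \Phi$.
\item[(C3)] The element $w_\alpha = x_\alpha(1) x_{-\alpha}(-1) x_\alpha(1)$ normalizes $\cH$, and $w_\alpha \X_\gamma w_\alpha^{-1} = \X_{s_\alpha(\gamma)}$.
\end{enumerate}

\subsection{Parabolic subgroups}
For $I \subseteq \Delta$ put $\Psi = \Phi^+ \cup \Phi_I$ and
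\[
\cP_I = \gen{\cH, \X_\gamma : \gamma \in \Psi}, \quad
\cL_I = \gen{\cH, \X_\gamma : \gamma \in \Phi_I}, \quad
\cU_I = \gen{\X_\gamma : \gamma \in \Phi^+ \setminus \Phi_I}.
\]
Then $\cP_I = \cU_I \rtimes \cL_I$. This is the Levi decomposition; see \cite[Exp.~XXVI, Section 1]{SGA}.

Suppose that $\gamma, \delta \in \Psi$ and that $i\gamma + j\delta$ is a root, where $i,j \geq 1$. The coefficients at $\Delta \setminus I$ show that this root lies in $\Psi$, and that it lies in $\Phi^+ \setminus \Phi_I$ if $\gamma$ or $\delta$ does.

\subsection{Terminology}
An \emph{$\cH$-group} is a group on which $\cH$ acts by automorphisms. In this paper the action comes from conjugation. We call an $\cH$-group \emph{finitely $\cH$-generated} if it is generated by finitely many orbits. We call it \emph{Noetherian} if all its $\cH$-invariant subgroups are finitely $\cH$-generated.

\begin{lem} \label{lem:noeth}
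Invariant subgroups, quotients and extensions of Noetherian $\cH$-groups are Noetherian. If $\cH$ is finitely generated, then every abelian, finitely $\cH$-generated $\cH$-group is Noetherian.
\end{lem}

\begin{proof}
Subgroups and quotients are clear. For an extension with kernel $N$, an invariant subgroup $A$ is generated by $A \cap N$ and by lifts of generators of $AN/N$. The last claim holds because $\Z\cH$ is a Noetherian ring, by Hilbert's basis theorem.
\end{proof}

\section{Retracts and the extended Levi factor} \label{sec:retracts}

A retract of a finitely presented group is finitely presented \cite[Lemma 1.3]{Wall}. Indeed, the kernel of a retraction $\rho$ is normally generated by the elements $g^{-1}\rho(g)$, where $g$ runs over a generating set. The ``only if'' part of Theorem~\ref{A} therefore follows from the next statement, which is \cite[Proposition 3.4]{SR18}.

\begin{pps} \label{pps:retract}
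Every extended Levi factor of $\cP_I$ is a retract of $\cP_I$.
\end{pps}

\begin{proof}
Let $I \subseteq J \subseteq \Delta$. The projection $\cP_J \to \cL_J$ fixes $\cH$ and the $\X_\gamma$ with $\gamma \in \Phi_J$, and it kills the $\X_\gamma$ with $\gamma \in \Psi \setminus \Phi_J$. So it retracts $\cP_I$ onto $\gen{\cH, \X_\gamma : \gamma \in \Psi \cap \Phi_J}$. If $I = \varnothing$ and $J = \{\alpha\}$, this group is $\LE_\alpha$. If $I \neq \varnothing$, take $J = I \cup \NAdj(I)$. No edge joins $I$ to $\NAdj(I)$, so $\Phi_J = \Phi_I \cup \Phi_{\NAdj(I)}$, and the group is $\LE_I$.
\end{proof}

We also record what the hypothesis of Theorem~\ref{A} provides.

\begin{lem} \label{lem:fg}
If $\cP_\varnothing$ is finitely generated, then $\cH$ and $R^\times$ are finitely generated, and every root subgroup is finitely $\cH$-generated.
\end{lem}

\begin{proof}
For $\alpha \in \Delta$, the retract $\X_\alpha \rtimes \cH$ of $\cP_\varnothing$ has finitely many generators $x_1h_1, \ldots, x_nh_n$, with $x_i \in \X_\alpha$ and $h_i \in \cH$. Then the $h_i$ generate $\cH \cong (R^\times)^{\rk(\Phi)}$, and the $\cH$-conjugates of the $x_i$ generate $\X_\alpha$. Every root is conjugate to a simple root under the Weyl group, so (C3) gives the claim for all root subgroups.
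\end{proof}

\section{Proof of the main result} \label{sec:proof}

Throughout this section $\cP_\varnothing$ is finitely generated, so Lemma~\ref{lem:fg} applies. What remains of Theorem~\ref{A} is the following.

\begin{thm} \label{thm:converse}
If the extended Levi factors of $\cP_I$ are finitely presented, then so is $\cP_I$.
\end{thm}

We shall construct a finitely presented group $\Gamma$ and an epimorphism $\pi : \Gamma \to \cP_I$, and then show that $\ker \pi$ lies in a Noetherian $\cH$-group. The construction rests on two facts about roots.

\begin{lem} \label{lem:orbits}
Let $\gamma \neq \pm\delta$ be roots. Let $S$ and $S'$ be $\cH$-sets with finitely many orbits, such that $\ker\gamma$ acts trivially on $S$ and $\ker\delta$ acts trivially on $S'$. Then the diagonal action of $\cH$ on $S \times S'$ has finitely many orbits.
\end{lem}

\begin{proof}
The group $\gamma(\cH) \times \delta(\cH)$ acts on $S \times S'$ with finitely many orbits. So it suffices to show that the image of $\gamma \times \delta : \cH \to R^\times \times R^\times$ has finite index. Put $d = 4 - (\gamma,\delta)(\delta,\gamma)$, which is positive because $\gamma$ and $\delta$ are linearly independent. By (C1), the element $h = h_\gamma(u)^2 h_\delta(u)^{-(\delta,\gamma)}$ satisfies $\gamma(h) = u^d$ and $\delta(h) = 1$. Exchanging $\gamma$ and $\delta$, we see that the image contains all $d$-th powers in the finitely generated abelian group $R^\times \times R^\times$.
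\end{proof}

\begin{lem} \label{lem:redundant}
If $\gamma \in \Phi^+ \setminus \Delta$, then $\X_\gamma \leq \gen{\X_\delta : \delta \in \Phi^+ \setminus \{\gamma\}}$.
\end{lem}

\begin{proof}
There is an $\alpha \in \Delta$ with $\gamma - \alpha \in \Phi$ \cite[10.2, Lemma A]{Humphreys}. Let $k \geq 1$ be maximal such that $\beta = \gamma - k\alpha$ is a root. Since $\gamma$ involves a simple root other than $\alpha$, the root $\beta$ is positive and different from $\alpha$. Moreover $\beta - \alpha \notin \Phi$. By (C2), the commutator $[x_\alpha(1), x_\beta(s)]$ is a product in which one factor is $x_\gamma(\pm s)$ and all other factors belong to positive roots different from $\gamma$. Solve this equation for $x_\gamma(\pm s)$.
\end{proof}

\subsection{A finitely presented cover}
If $I \neq \varnothing$, put $M = \LE_I$ and $\Psi_0 = \Phi_I \cup \Phi^+_{\NAdj(I)}$. If $I = \varnothing$, let $M$ be the free product of the groups $\LE_\alpha$ amalgamated over $\cH$, and put $\Psi_0 = \Delta$. In both cases $M$ is finitely presented, contains $\cL_I$, and is generated by $\cH$ and the $\X_\gamma$ with $\gamma \in \Psi_0$. There is a natural homomorphism $M \to \cP_I$.

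The set $\Psi$ is the disjoint union of $\Psi_0$, of $\Adj(I)$, and of a set $\Psi_1$ of non-simple positive roots. For each $\delta \in \Adj(I)$ choose a neighbor $\alpha \in I$, and put $\delta' = s_\alpha(\delta)$ and $n_\delta = w_\alpha \in \cL_I$. As $(\delta,\alpha) < 0$, the root $\delta'$ is positive, non-simple and involves $\delta$. Hence $\delta' \in \Psi_1$.

For $\gamma \in \Psi_0 \cup \Psi_1$ choose a finite set $T_\gamma \subseteq \X_\gamma$ whose $\cH$-conjugates generate $\X_\gamma$. Let $F$ be the free group on disjoint copies $Y_\gamma$ of the sets $T_\gamma$ with $\gamma \in \Psi_1$. Put $\Gamma = M * F$, and let $\pi : \Gamma \to \cP_I$ be the obvious homomorphism. Define further finite subsets of $\Gamma$ by
\[
Y_\gamma = T_\gamma \subseteq M \quad (\gamma \in \Psi_0), \qquad
Y_\delta = n_\delta^{-1} Y_{\delta'} n_\delta \quad (\delta \in \Adj(I)).
\]
For every $\gamma \in \Psi$, let $S_\gamma$ be the set of $\cH$-conjugates of the elements of $Y_\gamma \cup Y_\gamma^{-1}$, and put $\tX_\gamma = \gen{S_\gamma} \leq \Gamma$. The construction and (C3) give the following.

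\begin{enumerate}
\item[(a)] $\Gamma$ is generated by $\cH$ and the $\tX_\gamma$, and $\pi(\tX_\gamma) = \X_\gamma$. In particular, $\pi$ is onto.
\item[(b)] $\pi$ is injective on $\cL_I = \gen{\cH, \tX_\gamma : \gamma \in \Phi_I}$ and on each $\tX_\gamma$ with $\gamma \in \Psi_0$.
\item[(c)] For $\delta \in \Adj(I)$, the element $n_\delta$ normalizes $\cH$ and $\tX_\delta = n_\delta^{-1} \tX_{\delta'} n_\delta$.
\end{enumerate}

To \emph{add a relation} means to divide $\Gamma$ by the normal closure of one element of $\ker\pi$. We keep all notation for the quotient. It is again finitely presented and satisfies (a)--(c). We shall use the following remark.
\begin{quote}
$(*)$ If $A \leq \Gamma$ is $\cH$-invariant and $\pi(g) \in \pi(A)$, then adding one relation places all $\cH$-conjugates of $g$ in $A$.
\end{quote}
Indeed, choose $a \in A$ with $\pi(a) = \pi(g)$ and add the relation $g = a$.

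\begin{lem} \label{lem:relations}
After adding finitely many relations, the following hold in $\Gamma$.
\begin{enumerate}
\item[(R1)] If $\gamma, \delta \in \Psi$ and $\gamma \neq \pm\delta$, then for all $a \in S_\gamma$ and $b \in S_\delta$,
\[
[a,b] \in \gen{\tX_{i\gamma + j\delta} : i,j \geq 1,\ i\gamma + j\delta \in \Phi}.
\]
\item[(R2)] If $\gamma \in \Phi^+ \setminus \Delta$, then $\tX_\gamma \leq \gen{\tX_\delta : \delta \in \Phi^+ \setminus \{\gamma\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\gamma \in \Psi$, the subgroup $\ker\gamma$ of $\cH$ is finitely generated, and it centralizes $\X_\gamma$ by (C1). So finitely many relations make it centralize $Y_\gamma$. Since $\cH$ is abelian, it then centralizes $S_\gamma$. By Lemma~\ref{lem:orbits}, the commutators in (R1) now fall into finitely many classes under conjugation by $\cH$. By (C2) and (a), we can apply $(*)$ to one representative of each class. This gives (R1). By Lemma~\ref{lem:redundant} and (a), we can apply $(*)$ to the finitely many elements of $Y_\gamma$, and this gives (R2).
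\end{proof}

From now on $\Gamma$ satisfies (R1) and (R2).

\subsection{The kernel}
Let $\hgt(\gamma)$ denote the height of a root. For $m \geq 1$ put
\[
V_m = \gen{\tX_\gamma : \gamma \in \Phi^+,\ \hgt(\gamma) \geq m} \leq \Gamma.
\]
These groups are finitely $\cH$-generated, and $V_m = 1$ for large $m$.

\begin{lem} \label{lem:kernel}
The kernel of $\pi$ is contained in $V_1$.
\end{lem}

\begin{proof}
Put $\tU = \gen{\tX_\gamma : \gamma \in \Phi^+ \setminus \Phi_I} \leq V_1$. Let $a \in S_\delta$ with $\delta \in \Phi_I$, and let $b \in S_\gamma$ with $\gamma \in \Phi^+ \setminus \Phi_I$. Then $aba^{-1} = [a,b]b \in \tU$ by (R1). As $S_\delta$ is closed under inversion, $\tX_\delta$ normalizes $\tU$. So does $\cH$, and hence $\Gamma = \tU \cL_I$ by (a) and (b). Suppose $\pi(vl) = 1$ with $v \in \tU$ and $l \in \cL_I$. Then $\pi(l) \in \cU_I \cap \cL_I = 1$, so $l = 1$ by (b).
\end{proof}

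\begin{lem} \label{lem:key}
The $\cH$-group $V_1$ is Noetherian.
\end{lem}

\begin{proof}
Let $\gamma, \delta \in \Phi^+$ with $\hgt(\gamma) \geq m$, and let $a \in S_\delta$ and $b \in S_\gamma$. If $\delta \neq \gamma$, then $[a,b] \in V_{m+1}$ by (R1). If $\delta = \gamma$, then $[a,b] \in \tX_\gamma$. In both cases $aba^{-1} \in V_m$. Thus every $V_m$ is normal in $V_1$, and
\begin{equation} \label{eq:commute}
\tX_\gamma \text{ commutes with } \tX_\delta \text{ modulo } V_{\hgt(\gamma)+1} \quad \text{for all distinct } \gamma, \delta \in \Phi^+.
\end{equation}

Suppose that $\hgt(\gamma) = m \geq 2$. By (R2), the group $\tX_\gamma$ lies in the subgroup generated by the $\tX_\delta$ with $\delta \in \Phi^+ \setminus \{\gamma\}$. So by \eqref{eq:commute} it also commutes with itself modulo $V_{m+1}$. Therefore $V_m/V_{m+1}$ is abelian for every $m \geq 2$. Lemma~\ref{lem:noeth} shows that these quotients are Noetherian, and hence so is $V_2$.

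Next, $\tX_\delta$ is Noetherian for every simple root $\delta$. If $\delta \in \Psi_0$, this holds because $\tX_\delta \cong \X_\delta$ is abelian, by (b). Otherwise $\delta \in \Adj(I)$. By (c), an element normalizing $\cH$ then conjugates $\tX_\delta$ onto the Noetherian $\cH$-group $\tX_{\delta'} \leq V_2$.

Finally, \eqref{eq:commute} shows that $V_1/V_2$ is a quotient of the direct product of the $\tX_\delta$ with $\delta \in \Delta$. By Lemma~\ref{lem:noeth}, both $V_1/V_2$ and $V_1$ are Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The kernel of $\pi$ is normal in $\Gamma$, hence $\cH$-invariant. By Lemmas~\ref{lem:kernel} and~\ref{lem:key}, it is generated by the $\cH$-conjugates of finitely many elements. Since $\Gamma$ is finitely presented, so is $\cP_I \cong \Gamma/\ker\pi$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Concluding remarks} \label{sec:remarks}

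\subsection{}
Problem 6.1 of \cite{SR18} asks for a proof of the equivalence in Corollary~\ref{B} when $\Phi = G_2$, the set $I$ consists of the long simple root, and $R = \F_5[t,t^{-1}]$. Here $R^\times$ is finitely generated, and $1$ and $t$ generate $R$ as a module over $\Z[t^2,t^{-2}]$. By (C1) the Borel subgroup is finitely generated, so Corollary~\ref{B} solves the problem.

\subsection{}
In Section~\ref{sec:proof}, the finite presentability of $M$ served only to make $\Gamma$ finitely presented. So whenever the Borel subgroup is finitely generated, the kernel of $M * F \to \cP_I$ is the normal closure of a finite set. For $I \neq \varnothing$ this says that $\cP_I$ is finitely presented relative to $\LE_I$, as observed in \cite[Section 6.2]{SR18} under the hypotheses made there.

\subsection{} \label{sec:variant}
Let $I \neq \varnothing$ and $N = \NAdj(I)$. In the introduction of \cite{SR18}, the extended Levi factor is described as $\LE'_I = \gen{\cL_I, \X_\alpha : \alpha \in N}$. This can be a proper subgroup of $\LE_I$, for instance if $R = \F_2$ and $N$ contains a double edge. We show that its index is finite whenever $\cP_\varnothing$ is finitely generated. It follows that Theorem~\ref{A} holds with either definition.

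Put $V = \gen{\X_\gamma : \gamma \in \Phi_N^+}$ and $V' = \gen{\X_\alpha : \alpha \in N}$. Since $\LE_I = V\cL_I$, it suffices to show that $V'$ has finite index in $V$. Let $\fa \subseteq R$ be the ideal generated by all elements $r^2 - r$. By Lemma~\ref{lem:fg}, the ring $R$ is finitely generated, so the Boolean ring $R/\fa$ is finite. Over any ring, the elements of $V$ are uniquely products $\prod_{\gamma \in \Phi_N^+} x_\gamma(r_\gamma)$ in a fixed order. Hence the sets $x_\gamma(\fa)$ generate the kernel of reduction modulo $\fa$ on $V$, which has finite index. We claim that $x_\gamma(\fa) \subseteq V'$ for all $\gamma \in \Phi_N^+$.

If $\gamma$ is supported on a simply-laced subdiagram of $N$, then $\X_\gamma \leq V'$ by (C2) and induction on the height. As $N \neq \Delta$, a component of $N$ that is not simply-laced has type $B_k$ or $C_k$. In the usual coordinates, the roots $e_i - e_j$ with $i<j$ are already covered. For $i < k$, take $\alpha = e_k$ and $\beta = e_i - e_k$ in type $B_k$, and take $\alpha = e_i - e_k$ and $\beta = 2e_k$ in type $C_k$. Then $V'$ contains
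\[
c(r,s) = [x_\alpha(r), x_\beta(s)] = x_{\alpha+\beta}(\pm rs)\, x_{2\alpha+\beta}(\pm r^2 s)
\]
for all $r, s \in R$. The two factors commute, so $c(r,s)\,c(1,rs)^{-1} = x_{2\alpha+\beta}(\pm(r^2-r)s)$. This proves the claim for $2\alpha + \beta$. The elements $c(1,s)$ with $s \in \fa$ then prove it for $\alpha + \beta$. The only roots left are the $e_i + e_j$ with $i < j < k$, and for these we use $[x_{e_j - e_k}(1), x_{e_i + e_k}(s)] = x_{e_i + e_j}(\pm s)$.

\end{document}
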